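\documentclass[12pt]{article}
\usepackage{amssymb}

\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{sques}[sthm]{Question}
\newtheorem{sclaim}[sthm]{Claim}
\newtheorem{smainclaim}[sthm]{Main Claim}

\newenvironment{otherthm}[1]{\bigskip \noindent {\bf #1} \em}{\bigskip}
\newenvironment{proof}{\noindent\emph{Proof.}\enspace}{\hfill$\square$\medskip}

\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\U}{{\cal U}}
\newcommand{\X}{{\cal X}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\uu}{{\mathfrak u}}
\newcommand{\cf}{{\mathrm{cf}}}
\newcommand{\lcf}{{\mathrm{lcf}}}
\newcommand{\pcf}{{\mathrm{pcf}}}
\newcommand{\pp}{{\mathrm{pp}}}
\newcommand{\hit}{{\mathrm{hit}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\la}{\langle}
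\newcommand{\ra}{\rangle}

\begin{document}

\title{Character and $\sigma$--character of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The $\sigma$--character $\chi_\sigma(\U)$ of an ultrafilter $\U$ on
$\omega$ is the least number of countably generated subfilters needed to
cover all countable subsets of $\U$. Brendle and Shelah asked whether it always
equals the character $\chi(\U)$. We prove in $ZFC$ that it does when
$\chi(\U)<\aleph_{\omega_1}$, and that it does for every $\U$ under Shelah's
Weak Hypothesis. More precisely, a counterexample requires a singular
$\nu\leq\chi(\U)$ of cofinality $\omega_1$ such that $\pp(\mu)>\chi(\U)$ for
stationarily many $\mu<\nu$. That case remains open.
\end{abstract}


\section*{Introduction}

Many cardinal invariants have a $\sigma$--version, in which countably many
tasks must be dealt with at once. We are concerned with the $\sigma$--version
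of the character of a non--principal ultrafilter $\U$ on $\omega$.
Recall that the {\it character} $\chi(\U)$ is the least size of a base of $\U$.
The {\it $\sigma$--character} $\chi_\sigma(\U)$ is the least size of a family
of countably generated subfilters of $\U$ such that each countable subset of
$\U$ is contained in one of them. Brendle and Shelah~\cite{BS99} showed that
$\chi_\sigma(\U)$ is the cofinality of the ideal $r^0_\U$ of Ramsey null sets
with respect to $\U$. The first problem on their list, repeated by Shelah
in~\cite[Question 3.23]{Sh00}, is

\begin{otherthm}{Question.} {\rm (Brendle and Shelah~\cite[Section 8]{BS99})}
Does $\chi_\sigma(\U)=\chi(\U)$ hold for all ultrafilters $\U$?
\end{otherthm}

Equality is clear for $P$--points. In general, the countable subsets of a base
give
\[ \chi(\U)\leq\chi_\sigma(\U)\leq\cf([\chi(\U)]^\omega) . \]
Since $\chi(\U)$ has uncountable cofinality, the answer is positive if
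$\chi(\U)<\aleph_\omega$, and also if $0^\sharp$ does not exist. These remarks
are recorded in~\cite{BS99}, and we know of no later progress. They say nothing
when $\cf([\chi(\U)]^\omega)>\chi(\U)$, which can happen already for
$\chi(\U)=\aleph_{\omega+1}$. For filters, the upper bound cannot be improved:
it is attained by any filter generated by an uncountable independent family.

We show that for ultrafilters it can. It is enough to {\it hit} the
uncountable subsets of a base, and there is no need to cover the countable
ones. For uncountable $\lambda$, let $\hit(\lambda)$ be the least size of a
family of countable subsets of $\lambda$ such that each uncountable subset of
$\lambda$ has infinite intersection with one of them. Clearly
$\lambda\leq\hit(\lambda)\leq\cf([\lambda]^\omega)$.

\begin{otherthm}{Main Theorem.}
For every non--principal ultrafilter $\U$ on $\omega$,
\[ \chi_\sigma(\U)\leq\hit(\chi(\U)) . \]
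Moreover, $\chi_\sigma(\U)=\chi(\U)$ unless both of the following hold.
\begin{itemize}
\item[{\rm (a)}] There is a singular $\nu\leq\chi(\U)$ of cofinality $\omega_1$
such that $\pp(\mu)>\chi(\U)$ for stationarily many $\mu<\nu$ of countable
cofinality.
\item[{\rm (b)}] $\U$ has an uncountable subset no infinite subfamily of which
has its intersection in $\U$.
\end{itemize}
\end{otherthm}

Thus the answer is positive whenever $\chi(\U)<\aleph_{\omega_1}$, regardless
of cardinal arithmetic. It is positive for all ultrafilters under Shelah's
Weak Hypothesis, of which we use only the assertion that, for each $\lambda$,
at most countably many singular $\mu<\lambda$ satisfy $\pp(\mu)\geq\lambda$.
This falls short of a complete answer in $ZFC$: the Weak Hypothesis can
fail~\cite{Gi20}, and we do not know what happens when (a) and (b) both hold.

In Section~\ref{1sec} we relate $\chi_\sigma(\U)$ to the order structure of
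the ultrapower $\omega^\omega/\U$. Section~\ref{2sec} contains the main
argument. It shows that a counterexample must satisfy a relative version of
Kunen's $\omega_1$--OK property~\cite{Ku80} (Theorem~\ref{okthm}). Both the
inequality and (b) follow from this. In Section~\ref{3sec} we estimate
$\hit(\lambda)$, obtain (a), and draw consequences for the $\sigma$--reaping
number and for Fubini products.

Ultrafilters are non--principal and on $\omega$, except for those occurring in
pcf computations. We write $[h\geq n]$ for $\{k;\;h(k)\geq n\}$, and similarly
for other conditions on functions. Dominating families consist of strictly
increasing functions and dominate everywhere. See~\cite{Bl10} for cardinal
invariants, and~\cite{AM10,Sh94} for pcf theory. The latter is used only in
Theorem~\ref{pcfthm}, and is not needed below $\aleph_{\omega_1}$.


\section{The $\sigma$--character and the ultrapower}
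\label{1sec}

Fix an ultrafilter $\U$, and put
\[ \HH=\{h\in\omega^\omega;\;[h\geq n]\in\U\mbox{ for all }n\}. \]
These are the functions representing nonstandard elements of
$\omega^\omega/\U$. Write $h'\leq_\U h$ if $[h'\leq h]\in\U$. The {\it lower
cofinality} $\lcf(\U)$ is the least size of a coinitial subset of
$(\HH,\leq_\U)$. For $h\in\HH$, let $\G_h$ be the filter generated by the sets
$[h\geq n]$. The first lemma is folklore.

\begin{slem} \label{basic}
{\rm (i)} If $\la X_n;\;n\in\omega\ra$ is a decreasing sequence in $\U$, there
is $h\in\HH$ with $[h\geq n]\sub X_n$ for all $n\geq1$. In particular, each
countable subset of $\U$ is contained in some $\G_h$.

{\rm (ii)} $\lcf(\U)$ is regular and uncountable, and each subset of $\HH$ of
size less than $\lcf(\U)$ has a lower bound in $\HH$.
\end{slem}

\begin{proof}
For (i), let $h(k)=\max(\{0\}\cup\{n\leq k;\;k\in X_n\})$. Then
$[h\geq n]=X_n\sem n$ for $n\geq 1$.

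For (ii), let $h_i\in\HH$ for $i\in\omega$, and apply (i) to
$X_n=\bigcap_{i\leq n}[h_i>n]$. The resulting $h$ satisfies $h(k)<h_i(k)$
whenever $h(k)>i$. So no countable set is coinitial. The rest holds because
$\leq_\U$ is linear.
\end{proof}

\begin{slem} \label{formula}
$\chi_\sigma(\U)\leq\max\{\chi(\U),\lcf(\U)\}$, and
$\lcf(\U)\leq\max\{\chi_\sigma(\U),\dd\}$.
\end{slem}

\begin{proof}
If $h'\leq h$ on a set $B\in\U$, then $\G_h$ is contained in the filter
generated by $\G_{h'}$ and $B$. Letting $h'$ range over a coinitial set and $B$
over a base, we get the first inequality.

For the second, we may assume that $\chi_\sigma(\U)$ is witnessed by filters
$\G_f$ with $f\in\HH$. Given $h\in\HH$, there are one of these $f$ and a member
$g$ of a fixed dominating family such that $[f\geq g(n)]\sub[h\geq n]$ for all
$n$. The function
\[ k\mapsto\max(\{0\}\cup\{n;\;g(n)\leq f(k)\}) \]
belongs to $\HH$, lies below $h$, and depends only on $f$ and $g$.
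\end{proof}

\begin{scor} \label{setup}
If $\chi(\U)<\chi_\sigma(\U)$, then
$\dd\leq\chi(\U)<\lcf(\U)=\chi_\sigma(\U)$.
\end{scor}

\begin{proof}
$\U$ is not a $P$--point. By Ketonen's theorem that ultrafilters of character
less than $\dd$ are $P$--points (\cite{Ke76}, see
also~\cite[Proposition 1.6]{BS99}), we have $\dd\leq\chi(\U)$. Now apply
Lemma~\ref{formula}.
\end{proof}

The Fubini square $\U\otimes\U$ consists of those $B\sub\omega\times\omega$
whose vertical sections $B_n$ belong to $\U$ for $\U$--many $n$. The next lemma
is a consequence of Milovich's Tukey equivalence of $\U\otimes\U$ and
$\U^\omega$~\cite{Mi12}. We give the short argument.

\begin{slem} \label{fubini}
$\chi(\U\otimes\U)=\max\{\chi_\sigma(\U),\dd\}$.
\end{slem}

\begin{proof}
Order $\U^\omega$ by coordinatewise reverse inclusion, and let $\theta$ be its
cofinality. Clearly $\chi_\sigma(\U)\leq\theta$, and the sequences
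$\la\omega\sem g(n);\;n\in\omega\ra$ show $\dd\leq\theta$. The sequences
$\la[f\geq g(n)];\;n\in\omega\ra$, with $f$ and $g$ as in the proof of
Lemma~\ref{formula}, are cofinal. So $\theta=\max\{\chi_\sigma(\U),\dd\}$.

As $\la X_n;\;n\in\omega\ra$ ranges over a cofinal family, the sets
$\bigcup_{n\in X_0}\{n\}\times X_{n+1}$ form a base of $\U\otimes\U$.
Conversely, for $B\in\U\otimes\U$ put $B^*_n=B_m$, where $m\geq n$ is least
with $B_m\in\U$. If the $X_n$ decrease and
$B\sub\bigcup_n\{n\}\times X_n$, then $B_n^*\sub X_n$ for all $n$. Hence
$\theta=\chi(\U\otimes\U)$.
\end{proof}


\section{Counterexamples and OK--points}
\label{2sec}

For $h\in\HH$, write $B\sub_h X$ if $h$ is bounded on $B\sem X$, that is, if
$B\cap[h\geq n]\sub X$ for some $n$. This relation is transitive and is
preserved under finite intersections. When $h$ is the identity, it is almost
inclusion, and the conclusion of the following theorem then says that $\U$ is
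$\omega_1$--OK in the sense of Kunen~\cite{Ku80}.

\begin{sthm} \label{okthm}
Assume $\chi(\U)<\chi_\sigma(\U)$. Then there is $h\in\HH$ such that for every
sequence $\la X_n;\;n\in\omega\ra$ in $\U$ there are $B_\xi\in\U$,
$\xi<\omega_1$, with
\[ B_{\xi_0}\cap\ldots\cap B_{\xi_n}\sub_h X_n \]
for all $n$ and all $\xi_0<\ldots<\xi_n<\omega_1$.
\end{sthm}

\begin{proof}
Put $\lambda=\chi(\U)$ and $\kappa=\lcf(\U)$. By Corollary~\ref{setup},
$\dd\leq\lambda<\kappa$.

Say that $h\in\HH$ {\it controls} $\A\sub\U$ if for each countable $\X\sub\A$
there is $B\in\U$ with $B\sub_h X$ for all $X\in\X$. In this case $h$ also
controls the filter generated by $\A$. Furthermore, any $h'\leq_\U h$ in $\HH$
controls $\A$, as is seen by replacing $B$ with $B\cap[h'\leq h]$. Call $\A$
{\it small} if some $h\in\HH$ controls it. By Lemma~\ref{basic}, countable sets
are small, and for any collection of fewer than $\kappa$ small sets there is a
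single function which controls each of them.

$\U$ itself is not small. Indeed, if $h$ controlled $\U$, then the filters
generated by $\G_h$ and one member of a base would witness
$\chi_\sigma(\U)\leq\lambda$.

\begin{sclaim} \label{union}
There are small filters $\F_0\sub\F_1\sub\ldots\sub\U$ whose union is not
small.
\end{sclaim}

\begin{proof}
Let $\A\sub\U$ be of least size among the sets which are not small. Then $\A$
is uncountable, and $|\A|\leq\lambda$ because a base of $\U$ is not small.
Write $\A$ as an increasing union of $\cf(|\A|)$ many sets of smaller size.
These are small, and there are fewer than $\kappa$ of them, so one function
controls each of them. If $\cf(|\A|)$ were uncountable, every countable subset
of $\A$ would lie in one of these sets, and $\A$ would be small. Hence
$\cf(|\A|)=\omega$, and the filters generated by these sets are as required.
\end{proof}

Fix such $\F_n$, and put $\F=\bigcup_n\F_n$. The next claim says that a single
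member of $\U$ suffices to predict each term of a given sequence from a set
lying one level lower in this filtration.

\begin{smainclaim} \label{predict}
For every sequence $\la W_n;\;n\in\omega\ra$ in $\U$ there are $B\in\U$ and
$Y_n\in\F_n$, $n\in\omega$, such that $B\sub W_0$ and $B\cap Y_n\sub W_{n+1}$
for all $n$.
\end{smainclaim}

\begin{proof}
Let $\la h_i;\;i<\kappa\ra$ be decreasing and coinitial in $(\HH,\leq_\U)$.
Since $h_i$ does not control the filter $\F$, there is a decreasing sequence
$\la Z^i_m;\;m\in\omega\ra$ in $\F$ which has no $\sub_{h_i}$--lower bound in
$\U$. The set $\{k;\;k\in Z^i_{h_i(k)}\}$ is a $\sub_{h_i}$--lower bound of
this sequence. As $\U$ is an ultrafilter, its complement
\[ C_i=\{k;\;k\notin Z^i_{h_i(k)}\} \]
belongs to $\U$. Since the $Z^i_m$ decrease,
\begin{equation} \label{eq1}
C_i\cap Z^i_m\sub[h_i\geq m+1]\qquad\mbox{for all }m .
\end{equation}
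Fix a dominating family of size $\dd$. For each $i$, it has a member $g$ with
\begin{equation} \label{eq2}
Z^i_m\in\F_{g(m)}\qquad\mbox{for all }m .
\end{equation}
As $\kappa>\dd$ is regular, one $g$ satisfies (\ref{eq2}) for all $i$ in an
unbounded set $I\sub\kappa$. Note that $g$ has been chosen without reference
to the $W_n$.

We may assume that the $W_n$ decrease. By Lemma~\ref{basic}, there is
$f\in\HH$ such that $[f\geq m]\sub W_{g(m)}$ for all $m\geq1$. Choose $i\in I$
with $h_i\leq_\U f$, and let
\[ B=C_i\cap[h_i\leq f]\cap W_{g(0)} . \]
Then $B\in\U$ and $B\sub W_0$. For $n<g(0)$ we have $B\sub W_{n+1}$, so
$Y_n=\omega$ works. For $g(m)\leq n<g(m+1)$, put $Y_n=Z^i_m$. By (\ref{eq2}),
$Y_n\in\F_n$, and by (\ref{eq1}),
\[ B\cap Y_n\sub[f\geq m+1]\sub W_{g(m+1)}\sub W_{n+1} . \]
\end{proof}

Let $h\in\HH$ control each $\F_n$. We check that $h$ satisfies the conclusion
of the theorem. Given $\la X_n;\;n\in\omega\ra$, we construct sets
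$W^\xi_n, B_\xi\in\U$ and $Y^\xi_n\in\F_n$, by recursion on $\xi<\omega_1$,
such that for all $n$,
\begin{itemize}
\item[(i)] $W^\xi_n\sub X_n$,
\item[(ii)] $W^\xi_n\sub_h Y^\eta_n$ for all $\eta<\xi$, and
\item[(iii)] $B_\xi\sub W^\xi_0$ and $B_\xi\cap Y^\xi_n\sub W^\xi_{n+1}$.
\end{itemize}
At stage $\xi$, the set $\{Y^\eta_n;\;\eta<\xi\}$ is a countable subset of
$\F_n$. Since $h$ controls $\F_n$, there is $W^\xi_n\in\U$ satisfying (i) and
(ii). Once this is done for all $n$, Main Claim~\ref{predict} provides $B_\xi$
and the $Y^\xi_n$.

We now show by induction on $n$ that
\[ B_{\xi_0}\cap\ldots\cap B_{\xi_n}\sub_h W^{\xi_0}_n \]
whenever $\xi_0<\ldots<\xi_n$. For $n=0$ this is part of (iii). Let
$\xi_0<\ldots<\xi_{n+1}$. By the induction hypothesis and (ii),
\[ B_{\xi_1}\cap\ldots\cap B_{\xi_{n+1}}\sub_h W^{\xi_1}_n
   \sub_h Y^{\xi_0}_n . \]
Intersecting with $B_{\xi_0}$ and using (iii) gives the assertion for $n+1$.
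In view of (i), the theorem follows.
\end{proof}

\begin{sthm} \label{hitthm}
$\chi_\sigma(\U)\leq\hit(\chi(\U))$ for every ultrafilter $\U$.
\end{sthm}

\begin{proof}
Put $\lambda=\chi(\U)$. Since $\lambda\leq\hit(\lambda)$, we may assume
$\lambda<\chi_\sigma(\U)$. Let $h$ be given by Theorem~\ref{okthm}, let
$\{A_\alpha;\;\alpha<\lambda\}$ be a base of $\U$, and let ${\cal P}$ be a
witness for $\hit(\lambda)$ which contains all singletons. For $P\in{\cal P}$,
consider the countably generated subfilter of $\U$ given by $\G_h$ and
$\{A_\alpha;\;\alpha\in P\}$.

Given $X_n\in\U$ for $n\in\omega$, take $B_\xi$ as in Theorem~\ref{okthm}, and
choose $\alpha_\xi$ with $A_{\alpha_\xi}\sub B_\xi$. Either the $\alpha_\xi$
form an uncountable set, or one value occurs infinitely often. In both cases
some $P\in{\cal P}$ contains $\alpha_\xi$ for infinitely many $\xi$. The filter
associated with $P$ then contains $B_\xi$ for infinitely many $\xi$, as well as
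$\G_h$. So it contains all the $X_n$.
\end{proof}

\begin{scor} \label{tukey}
If $\chi(\U)<\chi_\sigma(\U)$, then clause {\rm (b)} of the Main Theorem holds.
\end{scor}

\begin{proof}
Let $h$ be given by Theorem~\ref{okthm}. We saw that $h$ does not control $\U$,
so there are $X_n\in\U$, $n\in\omega$, with no $\sub_h$--lower bound in $\U$.
Take the corresponding $B_\xi$. For infinite $w\sub\omega_1$, the set
$\bigcap_{\xi\in w}B_\xi$ is a $\sub_h$--lower bound of the $X_n$, and
therefore is not in $\U$. In particular $\xi\mapsto B_\xi$ is finite--to--one,
and its range is as required.
\end{proof}


\section{Hitting uncountable sets}
\label{3sec}

Unlike $\cf([\lambda]^\omega)$, the number $\hit(\lambda)$ cannot jump at a
cardinal of countable cofinality. This gives

\begin{slem} \label{easy}
$\hit(\lambda)=\lambda$ whenever $\aleph_1\leq\lambda<\aleph_{\omega_1}$.
\end{slem}

\begin{proof}
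Use induction on $\lambda$. For $\lambda=\aleph_1$, take the countable
ordinals. If $\aleph_1<\lambda<\aleph_{\omega_1}$, then
$\cf(\lambda)\neq\omega_1$, so each uncountable subset of $\lambda$ has an
uncountable bounded subset. Hence we may take the union of the families which
the induction hypothesis provides for the ordinals in $[\omega_1,\lambda)$.
\end{proof}

For larger $\lambda$ we use Shelah's method of characteristic functions of
elementary submodels, as in his work on covering numbers~\cite{Sh94}. We claim
no novelty for the method.

Let $a$ be a countable set of regular cardinals above $\aleph_1$. Then
$\pcf(a)$ is the set of all $\cf(\prod a/D)$, where $D$ is an ultrafilter on
$a$. For singular $\mu$ of countable cofinality, $\pp(\mu)$ is the supremum of
these cofinalities over all countable $a$ cofinal in $\mu$ and all $D$
containing no bounded set. Fix a large regular $\theta$. Call
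$N\prec H(\theta)$ {\it presentable} if it has size $\aleph_1$, contains
$\omega_1+1$ as a subset, and is the union of a continuous increasing chain
$\la N_i;\;i<\omega_1\ra$ of elementary submodels with $N_i\in N_{i+1}$. Any
$\aleph_1$ many elements of $H(\theta)$ lie in a presentable model. We need two
theorems of Shelah; see~\cite[Sections 4 and 5]{AM10}.

\begin{itemize}
\item[(P1)] There are {\it generators} $b_\tau[a]\sub a$, for $\tau\in\pcf(a)$,
such that $\max\pcf(b_\tau[a])=\tau$ and each $b\sub a$ is covered by finitely
many $b_\tau[a]$ with $\tau\in\pcf(b)$.
\item[(P2)] There are a family $\Phi_a\sub\prod a$ of size at most
$\max\pcf(a)$ and a parameter $z_a$ such that, for every presentable $N$ with
$a,z_a\in N$, the function $\la\sup(N\cap\nu);\;\nu\in a\ra$ belongs to
$\Phi_a$.
\end{itemize}

In (P2), $z_a$ is a system of minimally obedient universal sequences for $a$,
and $\Phi_a$ consists of the pointwise maxima of finitely many of their terms.

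\begin{sthm} \label{pcfthm}
Let $\lambda$ be uncountable, and let $S$ be the set of singular
$\mu\leq\lambda$ of countable cofinality with $\pp(\mu)>\lambda$. Assume
$S\cap\nu$ is nonstationary in $\nu$ for every singular cardinal
$\nu\leq\lambda$ of cofinality $\omega_1$. Then $\hit(\lambda)=\lambda$.
\end{sthm}

\begin{proof}
We first extract what we need from the hypothesis.

\begin{sclaim} \label{pieces}
Any set of at most $\aleph_1$ many regular cardinals in $(\aleph_1,\lambda]$
is a countable union of sets $A$ such that $\pcf(a)\sub\lambda+1$ for all
countable $a\sub A$.
\end{sclaim}

\begin{proof}
We show by induction on $\gamma\leq\lambda+1$ that any subset of $\gamma$ of
size at most $\aleph_1$ is a countable union of sets with no limit point in
$S$. The step is immediate unless $\cf(\gamma)=\omega_1$. In that case
$S\cap\gamma$ is nonstationary, by hypothesis if $\gamma$ is a singular
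cardinal, and because it is bounded otherwise. Take a club
$\{\gamma_\alpha;\;\alpha<\omega_1\}$ in $\gamma$, increasingly enumerated and
disjoint from $S$, with $\gamma_0=0$. By the induction hypothesis, the part of
our set in $[\gamma_\alpha,\gamma_{\alpha+1})$ is a union of sets
$A_{\alpha,n}$, $n\in\omega$, with no limit point in $S$. A limit point of
$\bigcup_\alpha A_{\alpha,n}$ is a limit point of one $A_{\alpha,n}$, or a
member of the club, or $\gamma$. So it is not in $S$. This completes the
induction.

Now let $a$ be a countable set of regular cardinals in $(\aleph_1,\lambda]$
with no limit point in $S$, and let $D$ be an ultrafilter on $a$. If $D$ is
principal, $\cf(\prod a/D)\leq\lambda$. Otherwise, let $\mu$ be least with
$a\cap\mu\in D$. Then $\mu$ is a limit point of $a$, and $D$ contains no
bounded subset of $\mu$. Hence $\cf(\prod a/D)\leq\pp(\mu)\leq\lambda$.
\end{proof}

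For each $R\sub\lambda$ with $|R|>\aleph_1$, fix an increasing sequence
$\la R(\alpha);\;\alpha<\cf(|R|)\ra$ of sets of size less than $|R|$ whose
union is $R$. Let $M\prec H(\theta)$ be of size $\lambda$, with
$\lambda+1\sub M$. Assume $M$ contains this assignment, and also functions
which choose the objects in (P1) and (P2) for all countable sets of regular
cardinals in $(\aleph_1,\lambda]$. Let $y_\xi<\lambda$, $\xi<\omega_1$, be
distinct. It suffices to find a countable set in $M$ containing infinitely many
of the $y_\xi$.

Say that a sequence $\la x_\xi;\;\xi\in X\ra$, where $X\sub\omega_1$, is
{\it covered} if for each $\delta<\omega_1$ the set
$\{x_\xi;\;\xi\in X\cap\delta\}$ is contained in a countable member of $M$. By
recursion on $k\in\omega$ we construct sets $R^k_\xi\sub\lambda$,
$\xi<\omega_1$, such that
\begin{itemize}
\item[(i)] $y_\xi\in R^k_\xi$,
\item[(ii)] if $|R^k_\xi|>\aleph_1$, then $|R^{k+1}_\xi|<|R^k_\xi|$, and
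\item[(iii)] $\omega_1$ can be partitioned into countably many sets $X$ for
which $\la R^k_\xi;\;\xi\in X\ra$ is covered.
\end{itemize}
Put $R^0_\xi=\lambda$. Suppose the $R^k_\xi$ are given. When
$|R^k_\xi|>\aleph_1$, let $\nu_\xi=\cf(|R^k_\xi|)$, and choose
$\alpha_\xi<\nu_\xi$ with $y_\xi\in R^k_\xi(\alpha_\xi)$. By
Claim~\ref{pieces}, we can refine the partition in (iii) to a countable
partition each piece $X$ of which falls under one of three cases.

\smallskip

{\it Case 1: $|R^k_\xi|\leq\aleph_1$ for all $\xi\in X$.} Put
$R^{k+1}_\xi=R^k_\xi$.

\smallskip

{\it Case 2: $|R^k_\xi|>\aleph_1\geq\nu_\xi$ for all $\xi\in X$.} Put
$R^{k+1}_\xi=R^k_\xi(\alpha_\xi)$. The sequence
$\la\alpha_\xi;\;\xi\in X\ra$ consists of countable ordinals and thus is
covered. Since the map $(R,\alpha)\mapsto R(\alpha)$ is in $M$, the sequence
$\la R^{k+1}_\xi;\;\xi\in X\ra$ is covered too.

\smallskip

{\it Case 3: $\nu_\xi>\aleph_1$ for all $\xi\in X$, and
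$\pcf(a)\sub\lambda+1$ for all countable $a\sub\{\nu_\xi;\;\xi\in X\}$.}
Let $\delta<\omega_1$, and put $a=\{\nu_\xi;\;\xi\in X\cap\delta\}$. By (iii),
$a$ is contained in a countable set $a'\in M$ of regular cardinals in
$(\aleph_1,\lambda]$. By (P1), $a$ is contained in a union $a_\delta$ of
finitely many $b_\tau[a']$ with $\tau\leq\lambda$. Thus $a_\delta\in M$ and
$\pcf(a_\delta)\sub\lambda+1$. It follows that $\Phi_{a_\delta}\sub M$.

Take a presentable $N$ containing $a_\delta$ and $z_{a_\delta}$ for all
$\delta<\omega_1$, and $\alpha_\xi$ for all $\xi\in X$. Put
$\beta_\xi=\sup(N\cap\nu_\xi)$. Then $\alpha_\xi\leq\beta_\xi<\nu_\xi$. By
(P2), the function $\la\sup(N\cap\nu);\;\nu\in a_\delta\ra$ belongs to $M$. Its
range is countable and contains $\beta_\xi$ for all $\xi\in X\cap\delta$. So
$\la\beta_\xi;\;\xi\in X\ra$ is covered, and we may put
$R^{k+1}_\xi=R^k_\xi(\beta_\xi)$ and conclude as in Case 2.

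\smallskip

This finishes the construction. By (ii), each $\xi$ has a $k$ with
$|R^k_\xi|\leq\aleph_1$. So there are $k$ and an uncountable $X$ such that
$\la R^k_\xi;\;\xi\in X\ra$ is covered and consists of sets of size at most
$\aleph_1$. Choose $\delta$ with $X\cap\delta$ infinite, and a countable
$Z\in M$ containing $R^k_\xi$ for all $\xi\in X\cap\delta$. The set
$\bigcup(Z\cap[\lambda]^{\leq\aleph_1})$ belongs to $M$ and has size at most
$\aleph_1$. It is therefore an increasing union of $\omega_1$ many countable
members of $M$. By (i), one of these contains $y_\xi$ for all
$\xi\in X\cap\delta$.
\end{proof}

The Main Theorem follows from Theorem~\ref{hitthm}, Corollary~\ref{tukey} and
Theorem~\ref{pcfthm}.

Recall that the {\it ultrafilter number} $\uu$ is the least character of an
ultrafilter. The {\it $\sigma$--reaping number} $\rr_\sigma$ is the least size
of a family of infinite subsets of $\omega$ such that, given countably many
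sets, some member of the family is split by none of them (see~\cite{Br98}).
The obvious bound is $\rr_\sigma\leq\cf([\uu]^\omega)$.

\begin{scor} \label{conseq}
{\rm (i)} Assume $\chi(\U)<\aleph_{\omega_1}$ or the Weak Hypothesis. Then the
cofinality of $r^0_\U$ is $\chi(\U)$, and
\[ \lcf(\U)\leq\chi(\U\otimes\U)=\max\{\chi(\U),\dd\} . \]

{\rm (ii)} $\rr_\sigma\leq\hit(\uu)$. In particular, $\rr_\sigma\leq\uu$ if
$\uu<\aleph_{\omega_1}$ or the Weak Hypothesis holds.
\end{scor}

\begin{proof}
(i) We have $\chi_\sigma(\U)=\chi(\U)$. The cofinality of $r^0_\U$ is
$\chi_\sigma(\U)$ by~\cite[Theorem 1(d)]{BS99}. For the rest, use
Lemmata~\ref{formula} and~\ref{fubini}.

(ii) Choose an infinite pseudointersection of each filter in a witness for
$\chi_\sigma(\U)$. Since $\U$ contains each set or its complement, this shows
$\rr_\sigma\leq\chi_\sigma(\U)$. Now apply Theorem~\ref{hitthm} to an
ultrafilter of character $\uu$.
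\end{proof}

The situation not covered by the earlier bound does occur, relative to large
cardinals. Start with Magidor's model~\cite{Ma77}, in which $\aleph_\omega$ is
a strong limit and $\aleph_\omega^{\aleph_0}=\aleph_{\omega+2}$, and force
$\uu=\dd=\aleph_{\omega+1}$ by the usual finite support iteration of length
$\omega_{\omega+1}$. As this is ccc, $\cf([\aleph_\omega]^\omega)$ is still
$\aleph_{\omega+2}$. In the extension, the filter generated by an independent
family of size $\aleph_{\omega+1}$ has character $\aleph_{\omega+1}$ and
$\sigma$--character $\aleph_{\omega+2}$. By the Main Theorem, no ultrafilter
behaves in this way.

It remains to decide the question of Brendle and Shelah when (a) and (b) both
hold. We do not know the answer to the following weaker question either.

\begin{sques}
Is $\rr_\sigma\leq\uu$ provable in $ZFC$?
\end{sques}

The recursion in Theorem~\ref{okthm} stops at $\omega_1$ because only countable
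subsets of the $\F_n$ are known to have lower bounds.

\begin{sques}
Can $\omega_1$ be replaced by $\omega_2$ in Theorem~\ref{okthm}?
\end{sques}

If it could be replaced by $\chi(\U)^+$, then infinitely many $B_\xi$ would
contain the same member of a base, and $\chi_\sigma(\U)=\chi(\U)$ would follow
in $ZFC$.


\begin{thebibliography}{AM10}

\bibitem[AM10]{AM10} U. Abraham and M. Magidor, {\it Cardinal arithmetic}, in:
Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem[Bl10]{Bl10} A. Blass, {\it Combinatorial cardinal characteristics of
the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[Br98]{Br98} J. Brendle, {\it Around splitting and reaping}, Comment.
Math. Univ. Carolin. 39 (1998), 269--279.

\bibitem[BS99]{BS99} J. Brendle and S. Shelah, {\it Ultrafilters on $\omega$
--- their ideals and their cardinal characteristics}, Trans. Amer. Math. Soc.
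351 (1999), 2643--2674.

\bibitem[Gi20]{Gi20} M. Gitik, {\it Extender-based forcings with overlapping
extenders and negations of the Shelah Weak Hypothesis}, J. Math. Log. 20
(2020).

\bibitem[Ke76]{Ke76} J. Ketonen, {\it On the existence of $P$-points in the
Stone--\v Cech compactification of integers}, Fund. Math. 92 (1976), 91--94.

\bibitem[Ku80]{Ku80} K. Kunen, {\it Weak $P$-points in ${\mathbb N}^*$}, in:
Topology, Vol. II (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai 23,
North-Holland, 1980, 741--749.

\bibitem[Ma77]{Ma77} M. Magidor, {\it On the singular cardinals problem I},
Israel J. Math. 28 (1977), 1--31.

\bibitem[Mi12]{Mi12} D. Milovich, {\it Forbidden rectangles in compacta},
Topology Appl. 159 (2012), 3180--3189.

\bibitem[Sh94]{Sh94} S. Shelah, {\it Cardinal Arithmetic}, Oxford Logic Guides
29, Oxford University Press, 1994.

\bibitem[Sh00]{Sh00} S. Shelah, {\it On what I do not understand (and have
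something to say): Part I}, Fund. Math. 166 (2000), 1--82; arXiv:math/9906113.

\end{thebibliography}

\end{document}
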